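\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pl}{\operatorname{pl}}
\newcommand{\Def}{\mathcal{D}}

\begin{document}

\title[A short proof of correlation decay]{A short proof of correlation decay for finite lattice gauge theories at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adhikari and Cao showed that correlations decay exponentially in weakly coupled lattice gauge theories with an arbitrary finite gauge group. We give a short self-contained proof of their theorem, with better constants. The proof needs no knot decomposition, no swapping map and no multiscale counting.
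\end{abstract}

\maketitle

\section{Introduction}

A lattice gauge theory places a random element of a group $G$ on each edge of a lattice. These models go back to Wegner \cite{Weg71} and Wilson \cite{Wil74}, and serve as discrete versions of Yang--Mills theory. A basic question is whether they have a mass gap, that is, whether correlations decay exponentially with distance. When the inverse coupling $\beta$ is small, a high-temperature expansion shows that they do \cite{OS78}. Adhikari and Cao \cite{AC25} proved the same for large $\beta$ and every finite group $G$, Abelian or not. The aim of this paper is to give a short proof of their theorem.

\subsection{Previous work}

For finite Abelian groups, decay at large $\beta$ was proved by Seiler \cite{Sei82} with a cluster expansion, and by Forsstr\"om \cite{For22} with an argument involving two independent configurations. See also Chatterjee \cite{Cha20} for $G=\Z_2$, and Duncan and Schweinhart \cite{DS26} for Potts lattice gauge theory.

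The non-Abelian case is harder, because distant components of the set of excited plaquettes can be linked, and then their weights need not multiply \cite{SV89}. Cao \cite{Cao20} showed that the weights do multiply across the boundary of a suitable box. He also gave an exponential bound on the number of ``knots'', the sets which cannot be split in this way. The proof in \cite{AC25} is built on these results. We know of no other proof for general finite groups.

\subsection{The difference between the two proofs}

We keep the basic plan of \cite{AC25,Cao20}: take two independent configurations, cut along boundaries of boxes that carry no excitation, and apply a Peierls bound to what cannot be cut. The three constructions that carry out this plan in those papers are replaced as follows.

First, \cite{AC25} passes to homomorphisms of a fundamental group, and uses bijections from \cite{Cao20} which split a homomorphism along a knot decomposition. We never split a configuration. All we need is an identity between sums (Lemma \ref{lem:factor}), which follows from fixing the gauge on the cutting surface alone.

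Second, \cite{AC25} builds from these bijections a measure-preserving involution that exchanges one knot between the two configurations. We instead put the observables inside the sums, and the unwanted terms vanish by antisymmetry. This is the classical method of duplicate variables \cite{Gin70,Per75}. It was used in a similar way by Jaffe and Moser \cite{JM07} for the low-temperature Ising model, and by Shen \cite{She26} for anisotropic Yang--Mills theory.

Third, the bound $(10^{24})^m$ on the number of knots of size $m$ comes from the multiscale analysis in \cite[Section 4.4]{Cao20}. We count the relevant sets by a one-paragraph encoding (Section \ref{sec:count}), which is the main new ingredient. Its rule of always merging the smallest block is familiar from spanning tree algorithms \cite{CT76}. Exponential bounds for other families of disconnected sets were obtained by Fr\"ohlich and Spencer \cite{FS82} and by Atapour and Madras \cite{AM10}.

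No result of \cite{AC25} or \cite{Cao20} is used below. The only outside input is textbook material on fundamental groups, which is recalled in the proof of Lemma \ref{lem:sphere}.

\subsection{Definitions and Notation}

Fix $a\in\Z^4$ and an integer $N\ge1$, and let
\[
\overline\Lambda:=\prod_{i=1}^4[a_i,a_i+N]\subseteq\R^4,\qquad \Lambda:=\overline\Lambda\cap\Z^4 .
\]
Let $\Lambda_1$ be the set of edges $(y,y+e_i)$ of $\Lambda$, and $\Lambda_2$ the set of its plaquettes (unit squares). We write $\|\cdot\|$ for the $\ell^\infty$ norm on $\R^4$, and measure all distances in this norm. An edge or plaquette \emph{lies in} a vertex set if all its vertices do, and \emph{meets} it if at least one does. A \emph{rectangle} is a set $B\subseteq\Lambda$ which is a product of four nonempty intervals of integers, possibly single points. It has $|B|$ vertices and $\pl(B)$ plaquettes. (In \cite{AC25}, $|B|$ denotes the latter number.)

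Let $G$ be a nontrivial finite group. A \emph{configuration} is an element $\sigma\in G^{\Lambda_1}$, extended to reversed edges by $\sigma_{(z,y)}:=\sigma_{(y,z)}^{-1}$. The \emph{holonomy} $\sigma_\gamma$ is the ordered product of $\sigma$ along a path $\gamma$. For each plaquette $p$ we fix a loop going once around it, and write $\sigma_p$ for its holonomy. Let $\chi$ be the character of a unitary representation of $G$, and set
\[
\varphi_\beta(g):=e^{-\beta\operatorname{Re}(\chi(1)-\chi(g))},\qquad
\Delta_G:=\min_{g\ne1}\operatorname{Re}(\chi(1)-\chi(g)).
\]
The lattice gauge theory at inverse coupling $\beta\ge0$ is the probability measure
\[
\mu_{\Lambda,\beta}(\sigma)\propto\prod_{p\in\Lambda_2}\varphi_\beta(\sigma_p).
\]
Throughout, $\Sigma$ has law $\mu_{\Lambda,\beta}$, and $\Cov(X,Y):=\E[XY]-\E[X]\E[Y]$. A function on $G^k$ is \emph{conjugacy invariant} if it is a class function of each argument. The main theorem of \cite{AC25} is the following.

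\begin{theorem}[Adhikari and Cao]\label{thm:AC}
Suppose that $\beta\Delta_G\ge114+4\log|G|$. Let $B_1,B_2$ be rectangles at distance at least $L\ge0$. For $i=1,2$, let
$X_i:=f_i(\Sigma_{\gamma^{(i)}_1},\dots,\Sigma_{\gamma^{(i)}_{k_i}})$,
where $f_i:G^{k_i}\to\C$ is conjugacy invariant and the $\gamma^{(i)}_j$ are closed loops in $B_i$. Then
\[
|\Cov(X_1,X_2)|\le4\,(4\cdot10^{24}|G|^2)^{\pl(B_1)+\pl(B_2)}\,\|f_1\|_\infty\|f_2\|_\infty\,e^{-(\beta/2)\Delta_G(L-1)}.
\]
\end{theorem}

We will prove a somewhat stronger statement. The \emph{gauge transformation} given by $h\in G^\Lambda$ replaces each $\sigma_{(y,z)}$ by $h_y\sigma_{(y,z)}h_z^{-1}$. It conjugates the holonomy of every closed loop. An \emph{observable} of a vertex set $U$ is a complex function of the configuration which is invariant under gauge transformations and depends only on the edges lying in $U$.

\begin{theorem}\label{thm:main}
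Suppose that $\beta\Delta_G\ge13+\log|G|$. Let $B_1,B_2$ be rectangles at distance at least $L\ge1$, and let $f_i$ be an observable of $B_i$ for $i=1,2$. Then
\[
|\Cov(f_1(\Sigma),f_2(\Sigma))|\le4\,e^{10(|B_1|+|B_2|)}\,\|f_1\|_\infty\|f_2\|_\infty\,\bigl(e^{12}|G|e^{-\beta\Delta_G}\bigr)^{L-1}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:AC} from Theorem \ref{thm:main}]
If $L\le1$, the trivial bound $2\|f_1\|_\infty\|f_2\|_\infty$ suffices. If $\pl(B_i)=0$ for some $i$, then $B_i$ is a point or a segment, so its closed loops have trivial holonomy and $X_i$ is constant. Otherwise every vertex of $B_i$ belongs to a plaquette of $B_i$, so that $|B_i|\le4\pl(B_i)$. Since $X_i$ is an observable of $B_i$, Theorem \ref{thm:main} applies. It gives the claim because $e^{40}<4\cdot10^{24}$ and $e^{12}|G|\le e^{\beta\Delta_G/2}$.
\end{proof}

Here is the idea of the proof. We expand the covariance according to the set $D$ of defects of two independent configurations. Suppose that the boundary of some cube avoids $D\cup B_1\cup B_2$ and cuts it in two. Then the term indexed by $D$ factorizes. If the cut separates $B_1$ from $B_2$, the term is zero. If not, we strip off the defects on the far side and try again. In the end we are left with a set that no cube can cut. Such a set has at least $L-1$ points between $B_1$ and $B_2$, and there are only exponentially many such sets of each size.

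Section \ref{sec:prelim} contains two facts about gauge fixing. Section \ref{sec:dup} reduces Theorem \ref{thm:main} to two propositions, which are proved in Sections \ref{sec:factor} and \ref{sec:count}.

\section{Preliminaries}\label{sec:prelim}

In this section, configurations take values in an arbitrary finite group $H$. A plaquette $p$ is \emph{excited} if $\sigma_p\ne1$. Let $M$ be the number of configurations with no excited plaquette. The first lemma is the usual axial gauge argument.

\begin{lemma}\label{lem:fiber}
For any $g\in H^{\Lambda_2}$, at most $M$ configurations satisfy $\sigma_p=g_p$ for all $p$.
\end{lemma}

\begin{proof}
Call $(y,y+e_i)$ a tree edge if $y_j=a_j$ for all $j<i$. Each vertex other than $a$ is the upper endpoint of exactly one tree edge, so there are $|\Lambda|-1$ of them. For any other edge $(y,y+e_i)$, pick $j<i$ with $y_j>a_j$. This edge bounds a plaquette $p$ together with $(y-e_j,y-e_j+e_i)$ and two edges of direction $j$. Its value is determined by $g_p$ and the values on those three edges. By induction on $i$, and for fixed $i$ on $y_1+\dots+y_4$, the values on the tree edges determine $\sigma$. So there are at most $|H|^{|\Lambda|-1}$ solutions.

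On the other hand, the configurations $\sigma_{(y,z)}=h_yh_z^{-1}$ with $h_a=1$ are distinct and have no excited plaquette. Hence $M\ge|H|^{|\Lambda|-1}$.
\end{proof}

\begin{defn}
A \emph{sphere} is a set $S=\{y\in\Lambda:\|y-x\|=r\}$, where $r\ge1$ is an integer and the center $x\in\Z^4$ need not belong to $\Lambda$. Its two \emph{sides} are $\{y\in\Lambda:\|y-x\|<r\}$ and $\{y\in\Lambda:\|y-x\|>r\}$.
\end{defn}

Edges and plaquettes have diameter $1$, so none of them meets both sides of a sphere.

\begin{lemma}\label{lem:sphere}
Let $\tau$ assign elements of $H$ to the edges lying in a sphere $S$, with $\tau_p=1$ for every plaquette $p$ lying in $S$. Then some gauge transformation makes $\tau$ identically $1$.
\end{lemma}

\begin{proof}
We may assume that $S\ne\varnothing$. Let $Q:=x+[-r,r]^4$ and $X:=\partial Q\cap\overline\Lambda$. Then $X$ is a complex of unit lattice cells with vertex set $S$. It contains every edge lying in $S$. Indeed, if such an edge has direction $i$, then one of its endpoints $y$ has $|y_i-x_i|<r$. So $|y_j-x_j|=r$ for some $j\ne i$, and this holds along the whole edge.

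We claim that $X$ is simply connected. Suppose first that for some $i$, exactly one of the two numbers $x_i\pm r$, say $t$, belongs to $[a_i,a_i+N]$. Moving the $i$th coordinate linearly to $t$ is then a deformation retraction of $X$ onto the convex set $\{y\in Q\cap\overline\Lambda:y_i=t\}$. Now suppose that there is no such $i$. Since $X\ne\varnothing$, some $[a_i,a_i+N]$ contains both of $x_i\pm r$, so $2r\le N$. For every $j$, the interval $[x_j-r,x_j+r]$ meets $[a_j,a_j+N]$ and is no longer than it. So it has an endpoint there, and hence both. Thus $X=\partial Q$ is a topological $3$-sphere, and the claim follows.

In a simply connected cell complex, any two edge paths with the same endpoints differ by finitely many insertions and deletions of backtracking steps and boundary loops of $2$-cells (see \cite[Proposition 1.26 and Section 1.A]{Hat02}). These moves do not change the holonomy of $\tau$. So we may fix $y_0\in S$ and let $h_y$ be the holonomy along any edge path in $X$ from $y_0$ to $y$. Then $h_y\tau_{(y,z)}h_z^{-1}=1$ for every edge $(y,z)$ lying in $S$. Off $S$, take $h=1$.
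\end{proof}

\section{A duplication argument}\label{sec:dup}

Fix $B_1,B_2,f_1,f_2$ as in Theorem \ref{thm:main}, and let $B:=B_1\cup B_2$. From now on $H:=G\times G$. Two independent copies of $\Sigma$ form an $H$-valued configuration $\sigma=(\sigma^1,\sigma^2)$. Its law is proportional to $\prod_p\varphi(\sigma_p)$, where $\varphi(g^1,g^2):=\varphi_\beta(g^1)\varphi_\beta(g^2)$. Note that $\varphi$ is a positive class function on $H$ with $\varphi(1)=1$. For $i=1,2$, the function
\[
F_i(\sigma):=f_i(\sigma^1)-f_i(\sigma^2)
\]
is an observable of $B_i$ for the group $H$.

\begin{defn}
The \emph{base} of a plaquette is its coordinatewise smallest vertex. The \emph{defect set} $\Def(\sigma)\subseteq\Lambda$ consists of the bases of the excited plaquettes of $\sigma$. For $D\subseteq\Lambda$ and $F:H^{\Lambda_1}\to\C$, let
\[
\Phi_F(D):=\frac1M\sum_{\sigma:\,\Def(\sigma)=D}F(\sigma)\prod_{p\in\Lambda_2}\varphi(\sigma_p).
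\]
When $F\equiv1$ we write $\Phi(D)$. Thus $\Phi\ge0$ and $\Phi(\varnothing)=1$.
\end{defn}

The expectation of $F_1F_2$ is twice the covariance that we wish to bound, so
\begin{equation}\label{eq:cov}
2\Cov(f_1(\Sigma),f_2(\Sigma))=\frac{\sum_{D\subseteq\Lambda}\Phi_{F_1F_2}(D)}{\sum_{D\subseteq\Lambda}\Phi(D)}.
\end{equation}
Exchanging $\sigma^1$ and $\sigma^2$ preserves the defect set and the weight, and changes the sign of $F_i$. Therefore
\begin{equation}\label{eq:odd}
\Phi_{F_1}(D)=\Phi_{F_2}(D)=0\quad\text{for every }D\subseteq\Lambda.
\end{equation}
Next, let
\[
\theta:=\sum_{g\in G\setminus\{1\}}\varphi_\beta(g)\le|G|e^{-\beta\Delta_G},\qquad w:=(1+\theta)^{12}-1.
\]

\begin{lemma}\label{lem:weight}
For all $F$ and $D$, we have $|\Phi_F(D)|\le\|F\|_\infty w^{|D|}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:fiber}, $|\Phi_F(D)|\le\|F\|_\infty\sum_g\prod_p\varphi(g_p)$, where the sum is over those $g\in H^{\Lambda_2}$ for which $D$ is the set of bases of $\{p:g_p\ne1\}$. This sum factorizes over the vertices of $D$. A vertex is the base of at most $6$ plaquettes, which must not all receive the value $1$. Since $\sum_{h\in H}\varphi(h)=(1+\theta)^2$, each factor is at most $w$.
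\end{proof}

\begin{defn}
A set $K\subseteq\Lambda$ is \emph{gapless} if for every $x\in\Z^4$, the set $\{\|y-x\|:y\in K\}$ consists of consecutive integers. Equivalently, no sphere disjoint from $K$ has points of $K$ on both sides.
\end{defn}

The theorem follows from the next two propositions.

\begin{prop}\label{prop:cov}
Let $\mathcal A$ be the family of sets $A\subseteq\Lambda$ such that $A\cup B$ is gapless. Then
\[
|\Cov(f_1(\Sigma),f_2(\Sigma))|\le2\|f_1\|_\infty\|f_2\|_\infty\sum_{A\in\mathcal A}w^{|A|}.
\]
\end{prop}

\begin{prop}\label{prop:count}
A given vertex belongs to at most $C^m$ gapless sets of size $m$, where $C:=81e^5$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $B_1$ and $B_2$ are products of intervals, their projections to some coordinate axis, say the $i$th, are at distance at least $L$. Let $K\supseteq B$ be gapless. For a large integer $t$ and $x=-te_i$, we have $\|y-x\|=y_i+t$ for all $y\in\Lambda$. So the $i$th coordinates of the points of $K$ form a set of consecutive integers, and $n:=|K\setminus B|\ge L-1$.

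The sum of $w^{|A|}$ over the sets $A$ with $A\cup B=K$ equals $(1+w)^{|B|}w^n$. By Proposition \ref{prop:count},
\[
\sum_{A\in\mathcal A}w^{|A|}\le\bigl(C(1+w)\bigr)^{|B|}\sum_{n\ge L-1}(Cw)^n.
\]
The hypothesis on $\beta$ gives $\theta\le e^{-13}$, so that $w\le13\theta$ and $C(1+w)\le e^{10}$. Since $13\cdot81<e^7$, we also have $Cw\le e^{12}|G|e^{-\beta\Delta_G}<1/2$. The series is thus at most $2(e^{12}|G|e^{-\beta\Delta_G})^{L-1}$, and Proposition \ref{prop:cov} completes the proof.
\end{proof}

\section{Factorization across a sphere}\label{sec:factor}

In this section we prove Proposition \ref{prop:cov}. The first lemma is a version of the factorization in \cite[Section 6]{AC25}, with observables inserted.

\begin{lemma}\label{lem:factor}
Let $U,U'$ be the two sides of a sphere $S$, in either order. Let $D\subseteq U$ and $D'\subseteq U'$, and let $F,F'$ be observables of $U,U'$ respectively. Then
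\[
\Phi_{FF'}(D\cup D')=\Phi_F(D)\,\Phi_{F'}(D').
\]
\end{lemma}

\begin{proof}
Every edge and every plaquette is of exactly one of three kinds: it lies in $S$, it meets $U$, or it meets $U'$. As $D\cup D'$ avoids $S$, we have $\Def(\sigma)=D\cup D'$ if and only if
\begin{enumerate}
\item[(i)] no plaquette lying in $S$ is excited,
\item[(ii)] $D$ is the set of bases of the excited plaquettes meeting $U$, and
\item[(iii)] $D'$ is the set of bases of the excited plaquettes meeting $U'$.
\end{enumerate}
Group the terms of $\Phi_{FF'}(D\cup D')$ according to the restriction $\tau$ of $\sigma$ to the edges lying in $S$. Gauge transformations are bijections which preserve the summand and the defect set. So by Lemma \ref{lem:sphere}, every $\tau$ satisfying (i) contributes the same amount as $\tau\equiv1$.

Now fix $\tau\equiv1$. Then $F$, condition (ii) and the weights of the plaquettes meeting $U$ depend only on the edges meeting $U$. The same holds for $F'$, (iii) and $U'$. Summing separately over these two sets of edges, we obtain
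\[
\Phi_{FF'}(D\cup D')=c\,u(F,D)\,u'(F',D')
\]
for certain functions $u,u'$ and a constant $c$, namely $1/M$ times the number of $\tau$ satisfying (i). This formula also holds when either or both of the pairs $(F,D)$ and $(F',D')$ are replaced by $(1,\varnothing)$. Hence $\Phi_{FF'}(D\cup D')\,\Phi(\varnothing)=\Phi_F(D)\,\Phi_{F'}(D')$, and it remains to recall that $\Phi(\varnothing)=1$.
\end{proof}

\begin{lemma}\label{lem:strip}
If $\Phi_{F_1F_2}(D)\ne0$, then $D$ has a subset $A\in\mathcal A$ such that
\[
\Phi_{F_1F_2}(D)=\Phi_{F_1F_2}(A)\,\Phi(D\setminus A).
\]
\end{lemma}

\begin{proof}
We use induction on $|D|$. If $D\in\mathcal A$, take $A=D$. Otherwise some sphere $S$ avoids $D\cup B$ and has points of $D\cup B$ on both sides. Each $B_i$ is connected, so it lies on one side. Let $D'$ be the part of $D$ on the same side as $B_1$, and let $D'':=D\setminus D'$.

If $B_2$ were on the other side, then Lemma \ref{lem:factor} and \eqref{eq:odd} would give $\Phi_{F_1F_2}(D)=\Phi_{F_1}(D')\Phi_{F_2}(D'')=0$. So all of $B$ is on one side. It follows that $D''\ne\varnothing$, and that $\Phi_{F_1F_2}(D)=\Phi_{F_1F_2}(D')\Phi(D'')$. The induction hypothesis therefore applies to $D'$, and provides a subset $A\in\mathcal A$ of $D'$ with
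\[
\Phi_{F_1F_2}(D)=\Phi_{F_1F_2}(A)\,\Phi(D'\setminus A)\,\Phi(D'').
\]
The sets $D'\setminus A$ and $D''$ lie on opposite sides of $S$. By Lemma \ref{lem:factor} again, the product of the last two factors is $\Phi(D\setminus A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
The pair $(A,D\setminus A)$ in Lemma \ref{lem:strip} determines $D$. Since $\Phi\ge0$, we get
\[
\sum_{D\subseteq\Lambda}|\Phi_{F_1F_2}(D)|\le\sum_{A\in\mathcal A}|\Phi_{F_1F_2}(A)|\sum_{E\subseteq\Lambda}\Phi(E).
\]
The sum over $E$ cancels the denominator in \eqref{eq:cov}. Now apply Lemma \ref{lem:weight}, noting that $\|F_1F_2\|_\infty\le4\|f_1\|_\infty\|f_2\|_\infty$.
\end{proof}

\section{Counting bound}\label{sec:count}

It remains to count gapless sets. These need not be connected, but we will see that each has a spanning tree in which long edges are rare.

\begin{proof}[Proof of Proposition \ref{prop:count}]
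A gapless set of size $m$ containing a given vertex $y$ can be listed as $(x_1,\dots,x_m)$, with $x_1=y$, in $(m-1)!$ ways. We encode each such list by starting from the partition of $\{1,\dots,m\}$ into singletons and merging two blocks at a time.

Suppose that $k\ge2$ blocks remain. Let $i$ be the least index that belongs to a block of minimal size, and let $s\le m/k$ be that size. The distances from $x_i$ to the points of the list form a set $\{0,1,\dots,R\}$. So at least $s+1$ of the points are within distance $s$ of $x_i$: if $R\ge s$ there is one at each distance $0,\dots,s$, and if $R<s$ then all $m>s$ points qualify. Hence some index $j$ outside the block of $i$ satisfies $\|x_j-x_i\|\le m/k$. Take the least such $j$, record the pair $(j,\,x_j-x_i)$, and merge the blocks of $i$ and $j$. The number of possible records at this step is at most $m(2m/k+1)^4\le81m(m/k)^4$.

The $m-1$ records determine the list. Indeed, reading them in order recovers the successive partitions and the indices $i$. The pairs $\{i,j\}$ form a spanning tree of $\{1,\dots,m\}$, along which the differences $x_j-x_i$ are known, and $x_1=y$. The number of gapless sets of size $m$ containing $y$ is therefore at most
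\[
\frac1{(m-1)!}\prod_{k=2}^m81m\Bigl(\frac mk\Bigr)^4
=81^{m-1}\,\frac{m^m}{m!}\Bigl(\frac{m^{m-1}}{m!}\Bigr)^4\le(81e^5)^m,
\]
where we used $m^m/m!\le e^m$.
\end{proof}

\begin{remark}
The same proof works in every dimension $d\ge3$, since the boundary of a $d$-dimensional cube is then simply connected. Propositions \ref{prop:cov} and \ref{prop:count} hold with $w=(1+\theta)^{d(d-1)}-1$ and $C=3^de^{d+1}$, and they give exponential decay as soon as $Cw<1$. Such an extension was anticipated in \cite{AC25}.
\end{remark}

\end{document}
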